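\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bari}{\overline{\imath}}
\newcommand{\bare}{\overline{e}}
\newcommand{\eps}{\varepsilon}

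\title[Face numbers of toric degenerations]{Face numbers of toric degenerations in maximal isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogs of Speyer's $f$-vector theorem in types B, C and D. A degeneration of the general torus orbit closure in $\LG(n,2n)$, or a reduced one in $\OG(n,2n+1)$, subdivides the unit hypercube into delta-matroid polytopes. We show that the numbers of interior faces are bounded by the coefficients of a Chebyshev polynomial, and that the decomposition studied by Chen-Lian attains the bound in every dimension. For reduced degenerations in type D, we determine the maximal number of non-matroidal interior faces of each dimension. The main tool is an extension of Speyer's $g$-polynomial to delta-matroids, which addresses a question of Eur-Larson-Spink.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
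\tableofcontents

\section{Introduction}

Let $Z\subset\Gr(r,n)$ be the torus orbit closure of a general subspace. When the subspace degenerates, $Z$ breaks into a union of orbit closures, whose moment polytopes subdivide the hypersimplex into matroid polytopes. Speyer's $f$-vector conjecture \cite{sp08} predicted the largest possible number of interior faces of each dimension. Speyer \cite{sp09} proved it for degenerations in characteristic zero. He attached to a matroid $M$ a polynomial $g_M(t)$ which is additive over the interior faces of a subdivision, and deduced from Kawamata-Viehweg vanishing that its coefficients are non-negative. Fink-Speyer \cite{fs} extended the definition to all matroids. Following work of Berget-Fink \cite{bf} and Eur-Fink-Larson \cite{efl} on the top coefficient, a proof of non-negativity in general appears in a recent preprint of Wang \cite{wang}.

Much less is known for the maximal isotropic Grassmannians $\OG(n,2n+1)$, $\LG(n,2n)$ and $\OG^+(n,2n)$. Here, moment polytopes of orbits are the polytopes of \emph{delta-matroids}. The general orbit gives the cube $[0,1]^n$ in the first two cases, and the demicube in the third. Chen-Lian \cite{cl} degenerated the general orbit closure in $\OG(n,2n+1)$ into $2^{n-1}$ Richardson varieties. Their subdivision, which had been studied by Chen-Sanchez-Veliz-Ying \cite{csvy}, is cut out by the hyperplanes
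\begin{equation}\label{eq:hyperplanes}
a_1+\cdots+a_k\in\bZ,\qquad k=1,\ldots,n.
\end{equation}
See \cite{kss} for degenerations to Richardson varieties in all Lie types. In type D, Rinc\'on \cite{rincon} computed the regular subdivisions for $n\le5$. Eur-Larson-Spink \cite[\S1]{els} asked for an invariant of delta-matroids giving strong bounds on the number of pieces in a subdivision.

In this paper, we construct such an invariant, and use it to show that the Chen-Lian subdivision is extremal. We call a degeneration \emph{reduced} if its special fiber is a reduced scheme; see \S\ref{sec:degen} for the precise setup. We prove:

\begin{theorem}\label{thm:BC}
Consider any degeneration of the general torus orbit closure in $\LG(n,2n)$, or a reduced one in $\OG(n,2n+1)$. Then, the associated subdivision of $[0,1]^n$ has at most
\begin{equation}\label{eq:bound}
\frac{n}{n-c}\binom{n-c}{c}2^{n-2c-1}
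\end{equation}
interior faces of codimension $c\le n/2$, and none of larger codimension. In both settings, all of these bounds are attained by a degeneration with the subdivision \eqref{eq:hyperplanes}.
\end{theorem}

Up to sign, the numbers \eqref{eq:bound} are the coefficients of the $n$-th Chebyshev polynomial of the first kind. Concretely, the Lagrangian case concerns the regular subdivision given by the valuations of the principal minors of a symmetric matrix over $\bC((\eps))$, when none of these minors vanishes.

Call a face \emph{matroidal} if a symmetry of the cube takes it to the base polytope of a matroid. Maximal cells are never matroidal.

\begin{theorem}\label{thm:D}
Let $n\ge3$. Consider a reduced degeneration of the general torus orbit closure in $\OG^+(n,2n)$. Then, the associated subdivision of the demicube has at most
\[
\binom{n-c-2}{c+1}2^{n-2c-3}
\]
non-matroidal interior faces of codimension $c\le (n-3)/2$, and none of larger codimension. All of these bounds are attained by one reduced degeneration. In particular, the maximal number of components of a reduced special fiber is $(n-2)2^{n-3}$.
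\end{theorem}

For $n=5$ this number is 12, the largest number of pieces found by Rinc\'on. The upper bounds in both theorems come from the following result, in which $\succeq$ is coefficientwise inequality in $t$.

\begin{theorem}\label{thm:g}
To every loopless delta-matroid $D$, one can associate a polynomial
\[
g_D(x)=g_D^+(t)+x\,g_D^-(t)\in\bZ[x],\qquad t=x^2-1,
\]
with the following properties.
\begin{enumerate}
\item[(a)] It is invariant under twisting, multiplicative under direct sums, and additive over the interior faces of any subdivision into delta-matroid polytopes.
\item[(b)] If $D$ is the set of bases of a matroid $M$, then $g_D(x)$ is Speyer's polynomial $g_M(t)$.
\item[(c)] If $D$ is realizable over $\bC$, has non-empty ground set, and has no even direct summand, then $g_D^+\succeq1$ and $g_D^-\succeq1$.
\item[(d)] If $D$ is realized by a point of $\OG^+(n,2n)$, and is connected and not matroidal, then $g_D^-\succeq t$.
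\end{enumerate}
\end{theorem}

The overall strategy is Speyer's, and the definition of $g_D$ in \S\ref{sec:g} is modeled on that of Fink-Speyer. Outside of type A, however, $g_D$ is no longer a polynomial in $t$, and sharp bounds require control of its even and odd parts separately. In \S\ref{sec:positivity}, we show that $g_D$ is the $K$-polynomial of the direct image of the structure sheaf under a compactification of the quadratic map
\[
u=(y_1y_{\overline1},\ldots,y_ny_{\overline n})
\]
on a realization of $D$. (For matroids, this is the map underlying the conormal fan of \cite{adh}.) The coefficients of $g_D^+$ and $g_D^-$ are then Euler characteristics of general linear sections, in weights $-2$ and $-1$. We deduce the bounds and construct the extremal degenerations in \S\ref{sec:faces}.

Our results fall short of a complete answer to the question of \cite{els}. We do not prove positivity for non-realizable delta-matroids, and we do not bound the matroidal faces in type D. Nor do we treat non-reduced orthogonal degenerations, for which the bound \eqref{eq:bound} is false (Remark \ref{rem:five}).

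\subsection{Conventions}

\begin{itemize}
\item We work over $\bC$.
\item The standard basis of $\bR^n$ is $f_1,\ldots,f_n$, with coordinates $a_1,\ldots,a_n$. For $B\subset[n]$, we put $f_B=\sum_{i\in B}f_i$.
\item Subdivisions are polyhedral complexes. A face of a subdivision of $\cP$ is \emph{interior} if it meets the relative interior of $\cP$.
\item The coefficient of $t^k$ in a polynomial $h$ is $[t^k]h$. We always have $t=x^2-1$.
\end{itemize}

\section{Preliminaries}

\subsection{Delta-matroids and polytopes}

We refer to \cite{bgw,efls} for background. A \emph{delta-matroid} on $[n]$ is a non-empty collection $D$ of subsets, called \emph{feasible}, satisfying the exchange axiom: if $B,B'\in D$ and $j\in B\triangle B'$, then $B\triangle\{j,k\}\in D$ for some $k\in B\triangle B'$, possibly $k=j$. Equivalently, every edge of the convex hull $\cP(D)$ of the $f_B$, $B\in D$, is parallel to some $f_i$ or $f_i\pm f_j$.

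The \emph{twist} of $D$ by $A\subset[n]$ is $\{B\triangle A:B\in D\}$. We say that $D$ is \emph{even} if the sizes of its feasible sets have the same parity, and \emph{matroidal} if it is a twist of the set of bases of a matroid. Direct sums correspond to products of polytopes, and $D$ is \emph{connected} if it is not a direct sum over two non-empty ground sets. An element $e$ is a \emph{loop} if $a_e$ is constant on $\cP(D)$; this includes the coloops of a matroid. For $A\subset[n]$, the \emph{minors of $D$ on $A$} are the non-empty collections
\[
D_Y=\{B\subset A:B\cup Y\in D\},\qquad Y\subset[n]\setminus A.
\]

\begin{definition}
We say that $D$ is \emph{peelable} if $n=0$, or if there is a non-loop $e$ such that one of the two minors of $D$ on $[n]\setminus\{e\}$ is peelable.
\end{definition}

By induction, a peelable $D$ has $\dim\cP(D)=n$.

\begin{lemma}\label{lem:peel}
Every delta-matroid is the direct sum of a peelable delta-matroid and an even one. Either summand may have empty ground set.
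\end{lemma}

\begin{proof}
Choose $A\subset[n]$ maximal such that some minor $D_Y$ on $A$ is peelable. Then $D_{Y\triangle\{j\}}$ is empty for all $j\notin A$, as otherwise we would have a peelable minor on $A\cup\{j\}$.

Suppose that $D_{Y''}\neq\emptyset$ and $j\in Y\triangle Y''$. By the exchange axiom and the previous paragraph, there is a $k\neq j$ in $Y\triangle Y''$ such that $D_{Y'}\neq\emptyset$, where $Y'=Y\triangle\{j,k\}$. Take any $B\in D_Y$ and $B'\in D_{Y'}$, and exchange $j$ between $B\cup Y$ and $B'\cup Y'$, in either direction. Because $D_{Y\triangle\{j\}}$ and $D_{Y\triangle\{k\}}$ are empty, the second element exchanged must be $k$. Thus $B\in D_{Y'}$ and $B'\in D_Y$, so $D_{Y'}=D_Y$.

We may now repeat the argument from $Y'$. By induction on $|Y\triangle Y''|$, we find that $D_{Y''}=D_Y$ and that $|Y\triangle Y''|$ is even. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:graph}
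Let $D$ be even, with $\emptyset\in D$, and let $\Gamma$ be the graph on $[n]$ whose edges are the feasible pairs. Then, $D$ is matroidal if and only if $\Gamma$ is bipartite. If $i$ lies in a non-bipartite component of $\Gamma$, then $f_i$ lies in the linear span of $\cP(D)$.
\end{lemma}

\begin{proof}
The tangent cone of $\cP(D)$ at $0$ is generated by the $f_j+f_k$, for $\{j,k\}\in\Gamma$. Now, $D$ is matroidal exactly when some functional $\pm a_1\pm\cdots\pm a_n$ vanishes on these vectors. For the last statement, the alternating sum along a closed walk of odd length based at $i$ is $2f_i$.
\end{proof}

\subsection{Realizations}

Give $\bC^{2n}$ coordinates $y_i,y_{\bari}$, for $i\in[n]$. The element $\tau\in T=(\bC^*)^n$ scales these by $\tau_i,\tau_i^{-1}$, respectively. Assign the weight $f_i$ to the index $i$ and $-f_i$ to $\bari$. The weight of a Pl\"ucker coordinate on $\Gr(n,2n)$ is the sum of the weights of its indices.

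\begin{definition}
A subspace $L\in\Gr(n,2n)$ \emph{realizes} $D$ if the weights of its non-zero Pl\"ucker coordinates have convex hull $2\cP(D)-(1,\ldots,1)$.
\end{definition}

Every point of $\LG(n,2n)$ or $\OG^+(n,2n)$ realizes a delta-matroid, and so does the projection to $\bC^{2n}$ of every point of $\OG(n,2n+1)$; see \cite{gs} and \cite[\S6]{efls}. In type D, we use the quadratic form $\sum_i y_iy_{\bari}$. In types C and D, after twisting so that $\emptyset$ is feasible, $L$ is the graph of a symmetric or skew-symmetric matrix, respectively, and the feasible sets index the non-zero principal minors. In type D, the graph $\Gamma$ is therefore the support of the matrix, and its components give the connected summands of $D$.

Define $u:\bC^{2n}\to\bC^n$ by $u_i=y_iy_{\bari}$, and let $H\subset\bC^n$ be the hyperplane $\sum_i u_i=0$.

\begin{lemma}\label{lem:dominant}
Suppose that $L$ realizes $D$.
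\begin{enumerate}
\item[(a)] Every minor of $D$, and in particular every direct summand, is realizable.
\item[(b)] If $D$ is peelable, then $u:L\to\bC^n$ is dominant.
\item[(c)] If $L\in\OG^+(n,2n)$, $n\ge2$, and $D$ is connected, then $u:L\to H$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the face $a_e=0$ of $\cP(D)$ is non-empty. It is realized by a limit of $L$ under the $e$-th factor of $T$. This limit is the direct sum of the $\bare$-th coordinate axis and the image $L'\subset\bC^{2n-2}$ of $L\cap\{y_{\bare}=0\}$. Thus, $L'$ realizes the corresponding minor. The face $a_e=1$ is symmetric, and (a) follows.

If $e$ is not a loop, then neither $y_e$ nor $y_{\bare}$ vanishes on $L$, and $L'$ is isomorphic to the hyperplane $L\cap\{y_{\bare}=0\}$. Near a general point of this hyperplane, it coincides as a set with the locus $u_e=0$ in $L$. The fiber of $u$ through such a point is therefore locally a fiber of the corresponding map on $L'$. By semi-continuity, the generic fiber dimension of $u$ on $L$ is at most that on $L'$.

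This gives (b) by induction. For (c), delete vertices of $\Gamma$ one at a time, keeping it connected, until a single edge remains. The generic fiber dimension is then 1.
\end{proof}

\subsection{Degenerations of torus orbits}\label{sec:degen}

Let $G$ be one of $\OG(n,2n+1)$, $\LG(n,2n)$, $\OG^+(n,2n)$. Let $\cP$ be the cube in the first two cases. In the third, let it be the demicube $\cP_n$, the convex hull of the $f_B$ with $|B|$ even.

Let $\Lambda$ be a $\bC((\eps))$-point of $G$ with polytope $\cP$. The closure $\cZ\subset G\times\Spec\bC[[\eps]]$ of $T\cdot\Lambda$ is flat over $\bC[[\eps]]$, and we call it a \emph{degeneration of the general torus orbit closure}. The polytopes of the orbits in its special fiber $\cZ_0$ are the faces of a subdivision of $\cP$. It is the regular subdivision given by the valuations of the homogeneous coordinates of $\Lambda$ \cite{ksz}. In particular, each face is the polytope of a point of $G(\bC)$.

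In the orthogonal cases, we use the spinor embedding. It has one coordinate $p_B$, of weight $f_B$, for each vertex $f_B$ of $\cP$.

\begin{lemma}\label{lem:reduced}
In the orthogonal cases, $\cZ_0$ is reduced if and only if, for all $m\gg0$, every sum of $m$ vertices of $\cP$ is a sum of $m$ vertices of a single cell.
\end{lemma}

\begin{proof}
Let $m\gg0$. The space $H^0(\cZ_0,\cO(m))$ is spanned by monomials in the $p_B$. By flatness, its weights are the sums of $m$ vertices of $\cP$, each with multiplicity 1. A monomial is non-zero on $(\cZ_0)_{\mathrm{red}}$ exactly when its factors are simultaneously non-zero at some point, that is, when they correspond to vertices of a single cell. The stated condition thus says that $\cZ_0$ and $(\cZ_0)_{\mathrm{red}}$ have the same Hilbert polynomial.
\end{proof}

\begin{proposition}\label{prop:faces}
Let $\cP(D)$ be an interior face of the subdivision associated to $\cZ$.
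\begin{enumerate}
\item[(a)] Suppose that $G=\LG(n,2n)$, or that $G=\OG(n,2n+1)$ and $\cZ_0$ is reduced. Then, $D$ is the direct sum of a peelable delta-matroid and a matroidal one.
\item[(b)] Suppose that $G=\OG^+(n,2n)$ and $\cZ_0$ is reduced. Then, at most one connected summand of $D$ is not matroidal.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), by Lemma \ref{lem:peel}, we must show that an even summand of $D$ is matroidal. In the Lagrangian case, after twisting, such a summand is given by a symmetric matrix whose principal minors of odd size vanish. The diagonal is then zero, and the support of the matrix is the graph $\Gamma$. A shortest odd cycle in $\Gamma$ would have no chord, so its principal minor would be twice a product of non-zero entries. Hence $\Gamma$ is bipartite, and Lemma \ref{lem:graph} applies.

Now consider the orthogonal cases. Let $v$ be a vector parallel to $\cP(D)$, lying in the lattice generated by the vertices of $\cP$. Let $q$ be the average of the vertices of $\cP(D)$, and let $m$ be large and sufficiently divisible. Then $mq+v\in m\cP(D)$. Because $q$ is interior to $\cP$, the point $mq+v$ is a sum of $m$ vertices of $\cP$. (An affine semigroup contains a translate of its saturation.) By Lemma \ref{lem:reduced}, these may be taken to be vertices of one cell, and hence of its face $\cP(D)$. It follows that the coordinates of $v$ have even sum over the ground set of any even summand of $D$.

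Suppose that the proposition failed. By Lemma \ref{lem:graph}, we could then take $v=f_i$ in (a), with $i$ in an even summand, or $v=f_i+f_j$ in (b), with $i,j$ in different summands. Both are contradictions.
\end{proof}

\section{The $g$-polynomial of a delta-matroid}\label{sec:g}

\subsection{Definition and additivity}

For $B\in D$, let $C_B$ be the cone generated by $\cP(D)-f_B$. Let $\Hilb(C_B)$ be the rational function $\sum_{m\in C_B\cap\bZ^n}\tau^m$. Define
\begin{equation}\label{eq:G}
G_D(x,\tau)=\sum_{B\in D}\Hilb(C_B)\,\kappa_B,\qquad
\kappa_B=\prod_{i\in B}(1-x\tau_i^{-1})\prod_{i\notin B}(1-x\tau_i).
\end{equation}

Let $X$ be the type $B_n$ permutohedral variety. This is the smooth projective toric variety whose maximal cones are the Weyl chambers, and whose rays are generated by the non-zero vectors in $\{0,\pm1\}^n$. Its fan refines the normal fan of $\cP(D)$, so each fixed point of $X$ determines a feasible set $B$. We use the following form of the localization formula, see \cite[\S2]{els}. If the restriction $\xi_B$ of a class $\xi\in K_T(X)$ to a fixed point depends only on $B$, then
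\begin{equation}\label{eq:loc}
\chi_T(X,\xi)=\sum_{B\in D}\Hilb(C_B)\,\xi_B.
\end{equation}
For matroids, the next lemma is due to Fink-Speyer \cite[\S6]{fs}.

\begin{lemma}\label{lem:constant}
If $D$ is loopless, then $G_D(x,\tau)$ is independent of $\tau$. It is an integer polynomial in $x$ of degree at most $n$.
\end{lemma}

\begin{proof}
Consider two adjacent chambers, separated by the wall of a root $\alpha$. Their vertices $f_B,f_{B'}$ are equal or differ by $\pm\alpha$, and one checks directly that $\kappa_B=\kappa_{B'}$ on the locus $\tau^\alpha=1$. The $\kappa_B$ therefore define a class in $K_T(X)[x]$. By \eqref{eq:loc}, $G_D$ is a Laurent polynomial in $\tau$ over $\bZ[x]$.

It now suffices to show that each term of \eqref{eq:G}, as a rational function of $\tau_i$, is regular at $0$ and $\infty$. By symmetry, assume that $i\notin B$. Then $a_i\ge0$ on $C_B$, which gives regularity at $0$. Because $i$ is not a loop, $a_i>0$ on the relative interior of $C_B$. By Stanley's reciprocity theorem, $\pm\Hilb(C_B)$ is the sum of $\tau^{-m}$ over the lattice points of the relative interior, so it vanishes at $\tau_i=\infty$. This cancels the simple pole of $\kappa_B$.
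\end{proof}

\begin{definition}
For $D$ loopless, define $g_D(x)=(-1)^{n-\dim\cP(D)}G_D(x,\tau)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:g}(a) and (b)]
Twisting inverts some of the $\tau_i$, and \eqref{eq:G} factors over direct sums. Consider a subdivision of $\cP(D)$ into delta-matroid polytopes. Its interior faces $\cP(D')$ are loopless. For each $B\in D$, the cones at $f_B$ of the faces containing $f_B$ subdivide $C_B$. The indicator function of $C_B$ is the sum of those of the interior cones, taken with the signs $(-1)^{\dim\cP(D)-\dim\cP(D')}$. Multiplying the resulting identity of Hilbert series by $\kappa_B$ and summing over $B$ gives $g_D=\sum_{D'}g_{D'}$.

If $D$ is a matroid $M$ with $c$ components, then $\dim\cP(D)=n-c$. Replace $x$ by $x_1$ in the first product in $\kappa_B$, and by $x_2$ in the second. The proof of Lemma \ref{lem:constant} is unchanged. Each $\Hilb(C_B)$ is homogeneous of degree 0 in $\tau$, so the sum depends only on $x_1x_2$. At $(x_1,x_2)=(1+t,1)$, it equals $(-1)^cg_M(t)$, by \cite[Theorem 6.5]{fs}.
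\end{proof}

\subsection{First computations}

\begin{lemma}\label{lem:matroid}
Let $D$ be loopless, matroidal and realizable, with $\cP(D)$ of codimension $c$. Then, $g_D^+\succeq t^c$ and $g_D^-=0$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a matroid $M$, with $c$ components. A realization $L$ is then fixed by the diagonal subgroup of $T$. It thus splits into its parts in the unbarred and barred coordinates, and the first part realizes $M$ in the usual sense. By \cite[Proposition 3.3]{sp09}, the $g$-polynomial of each component of $M$ has non-negative coefficients. Its linear coefficient is Crapo's beta invariant \cite{sp09}, which is positive.
\end{proof}

\begin{example}\label{eg:cube}
For the segment $[0,1]$, we have
\[
g=\frac{1-x\tau}{1-\tau}+\frac{1-x\tau^{-1}}{1-\tau^{-1}}=1+x.
\]
The cube therefore has $g=(1+x)^n$, which we write as $\phi_n(t)+x\psi_n(t)$. Because $(1+x)^2=2(1+x)+t$, both sequences satisfy the recursion $h_{n+1}=2h_n+th_{n-1}$. For $n\ge1$, it follows that
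\[
\phi_n=\sum_{0\le c\le n/2}\frac{n}{n-c}\binom{n-c}{c}2^{n-2c-1}t^c,\qquad
\psi_n=\sum_{0\le c<n/2}\binom{n-c-1}{c}2^{n-2c-1}t^c.
\]
\end{example}

\begin{example}\label{eg:demicube}
Consider the simplex with vertices $0,f_1,\ldots,f_n$, where $n\ge2$, and let $\tau_n\to0$ in \eqref{eq:G}. The term at $f_n$ tends to zero, and the others tend to the terms of the simplex of dimension $n-1$. By induction, $g=1+x$.

For $n\ge3$, the cube is subdivided into the demicube and $2^{n-1}$ twists of this simplex. The remaining interior faces are $2^{n-1}$ matroidal walls. The demicube therefore has
\[
g^-=\psi_n-2^{n-1}.
\]
\end{example}

\section{Positivity}\label{sec:positivity}

\subsection{Compactifying the map $u$}

Let $L$ realize $D$, where $n\ge1$. We treat two cases together.
\begin{enumerate}
\item[(I)] $D$ is peelable. Put $V=\bC^n$ and $r=0$.
\item[(II)] $L\in\OG^+(n,2n)$, and $D$ is connected and not matroidal. Put $V=H$ and $r=1$.
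\end{enumerate}
In both cases, $\dim\cP(D)=n$ (for (II), by Lemma \ref{lem:graph}), so $g_D=G_D$. By Lemma \ref{lem:dominant}, $u:L\to V$ is dominant of relative dimension $r$.

The map $\tau\mapsto\tau L$ extends to a morphism $X\to\Gr(n,2n)$. Let $\cS$ be the pullback of the tautological subbundle, with total space $E\subset X\times\bC^{2n}$. The projection $\pi:E\to\bC^{2n}$ is projective and equivariant for $T\times\bC^*$, where the second factor scales $\bC^{2n}$. We record the characters of $y_i,y_{\bari}$ as $x\tau_i,x\tau_i^{-1}$, respectively. Define
\[
Z=\pi^{-1}\{y_1=\cdots=y_n=1\},\qquad \rho=(y_{\overline1},\ldots,y_{\overline n}):Z\to\bC^n.
\]
The subgroup $\bC^*\subset T\times\bC^*$ fixing $y_1,\ldots,y_n$ acts on $Z$. It acts on the target of $\rho$ with weight 2.

\begin{proposition}\label{prop:class}
The variety $Z$ is smooth and irreducible of dimension $n$, and $\rho$ is a projective surjection onto $V$. In the $\bC^*$-equivariant $K$-theory of $V$, we have
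\[
[R\rho_*\cO_Z]=\frac{g_D(x)}{(1-x^2)^r}\,[\cO_V].
\]
\end{proposition}

\begin{proof}
Let $U\subset\bC^{2n}$ be the locus $y_1\cdots y_n\neq0$. The action of $T$ identifies $U$ with $T\times\bC^n$, and $\pi^{-1}(U)$ with $T\times Z$. Hence $Z$ is smooth and irreducible of dimension $n$. The map $(\tau,y)\mapsto\tau^{-1}y$ identifies the part of $Z$ over $T\subset X$ with $L\cap U$, and $\rho$ with $u$. The image of $\rho$ is thus $V$.

At a fixed point with feasible set $B$, the fiber of $\cS^\vee$ has as a basis the $y_i$ with $i\in B$ and the $y_{\bari}$ with $i\notin B$. By \eqref{eq:loc},
\[
\sum_{j\ge0}\chi_T(X,\operatorname{Sym}^j\cS^\vee)\,x^j=\frac{G_D(x,\tau)}{\prod_{i=1}^n(1-x\tau_i)(1-x\tau_i^{-1})}.
\]
That is, $[R\pi_*\cO_E]=G_D(x,\tau)[\cO_{\bC^{2n}}]$. Restricting to $U$ and dividing by $T$ sets $x\tau_i=1$. By Lemma \ref{lem:constant}, this has no effect on $G_D$, so $[R\rho_*\cO_Z]=g_D(x)[\cO_{\bC^n}]$. Finally, pushing forward from $V$ to $\bC^n$ multiplies by $(1-x^2)^r$.
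\end{proof}

\subsection{Linear sections}

Fix $d$ with $0\le d<\dim V$. Let $\gamma:\bC^{d+1}\to V$ be a general linear map, with image $V_d$, and put $Z_d=\rho^{-1}(V_d\setminus0)$. Define also
\[
\widetilde Z_d=\{(z,v)\in Z\times(\bC^{d+1}\setminus0):\rho(z)=\gamma(v_0^2,\ldots,v_d^2)\}.
\]
The group $\GL(V)$ is transitive on $V\setminus0$. By Kleiman's transversality theorem \cite{kleiman}, $Z_d$ and $\widetilde Z_d$ are smooth of pure dimension $d+r+1$, and each of their components meets the preimage of the locus where $\rho$ is smooth.

Giving $v$ weight 1 makes the action of $\bC^*$ on $\widetilde Z_d$ free. The quotient $W$ is smooth of pure dimension $d+r$. It is projective, being closed in a toric $X$-bundle over $\bP^d$. The projection $f:W\to\bP^d$ is surjective on every component. We write $\cO_W(m)=f^*\cO(m)$, and use the subscript $m$ for the weight $m$ part of a representation of $\bC^*$.

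\begin{lemma}\label{lem:sections}
For all $i$ and $m$, the space $H^i(Z_d,\cO)_m$ is a direct summand of $H^i(W,\cO_W(m))$. Furthermore,
\begin{align*}
\sum_i(-1)^i\dim H^i(Z_d,\cO)_{-2}&=(-1)^{d+r}\,[t^{d+r}]g_D^+,\\
\sum_i(-1)^i\dim H^i(Z_d,\cO)_{-1}&=(-1)^{d+r}\,[t^{d+r}]g_D^-.
\end{align*}
\end{lemma}

\begin{proof}
The variety $Z_d$ is the quotient of $\widetilde Z_d$ by the group $\{\pm1\}^{d+1}$ of sign changes of $v$. Thus, $H^i(Z_d,\cO)_m$ is the invariant part of $H^i(\widetilde Z_d,\cO)_m=H^i(W,\cO_W(m))$.

Write $g_D/(1-x^2)^r=\sum_p h_px^p$. Away from $\rho^{-1}(0)$, the equations of $V_d$ cut out $Z_d$ as a regular sequence, so we may restrict the identity of Proposition \ref{prop:class} to $V_d\setminus0$. The coordinates on $V_d$ have weight 2. The Euler characteristic in weight $m$ is therefore
\[
\sum_{p\equiv m\ (2)}h_p\,\chi\Big(\bP^d,\cO\big(\tfrac{m-p}{2}\big)\Big).
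\]
For $(m,p)=(-2,2k)$ or $(-1,2k+1)$, the factor multiplying $h_p$ is
\[
\chi(\bP^d,\cO(-1-k))=(-1)^d\binom kd=(-1)^d\,[t^d]x^{2k}.
\]
Because $1-x^2=-t$, the formulas follow.
\end{proof}

Note that $g_D^\pm$ is divisible by $t^r$ and has degree at most $n/2$. Lemma \ref{lem:sections} thus computes all of its non-zero coefficients.

\begin{proposition}\label{prop:peelable}
In case (I), we have $g_D^+\succeq1$ and $g_D^-\succeq1$.
\end{proposition}

\begin{proof}
The map $f$ is generically finite, so $\cO_W(1)$ is nef and big on every component of $W$. By the Kawamata-Viehweg vanishing theorem, $H^i(W,\cO_W(m))=0$ for $m<0$ and $i\neq d$. Lemma \ref{lem:sections} now gives
\[
[t^d]g_D^+=\dim H^d(Z_d,\cO)_{-2},\qquad [t^d]g_D^-=\dim H^d(Z_d,\cO)_{-1}.
\]
The variety $Z_0$ is a non-empty finite union of punctured lines in $L$, on which $\bC^*$ acts by scaling. It has non-zero functions of every weight, so both constant terms are positive.
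\end{proof}

By Lemma \ref{lem:peel}, this proves Theorem \ref{thm:g}(c).

\subsection{The even case}

We turn to case (II), in which $\cO_W(1)$ is no longer big. Let $\iota$ be the involution of $Z$ given by $-1\in\bC^*$. It acts on $X$ through $(-1,\ldots,-1)\in T$, and fixes the coordinate in $\bC^{2n}$. In particular, it preserves a general fiber $C$ of $\rho$, which is a smooth projective curve, possibly disconnected.

\begin{lemma}\label{lem:curve}
The involution $\iota$ preserves every component of $C$, and acts non-trivially on $H^1(C,\cO_C)$.
\end{lemma}

\begin{proof}
The map $T\times Z\to X$ is smooth, so the preimage in $Z$ of the toric boundary is a simple normal crossings divisor. By generic smoothness, $C$ meets it transversely, at points lying over orbits of codimension 1.

Consider such a point, and let $w\in\{0,\pm1\}^n$ generate the corresponding ray. The fiber of $\cS$ at this point is an isotropic subspace fixed by the cocharacter $w$, so it is the direct sum of its weight spaces. Isotropy of the weight 0 part gives $\sum_{w_i=0}u_i=0$. This cannot hold at a general point of $H$ unless no $w_i$ is zero. Hence $w(-1)=(-1,\ldots,-1)$, and the point is fixed by $\iota$.

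Let $C'$ be a component of $C$. It is complete and embeds in $X$, so it meets the boundary, and is therefore preserved by $\iota$. The action on $C'$ is non-trivial, because it is free over $T$. Divisors of characters have degree zero on $C'$, so the vectors $w$ of its boundary points sum to zero.

Suppose that $C'$ had only two boundary points, with vectors $\pm w$. Then all characters orthogonal to $w$ would be constant on $C'$, and $C'\cap L$ would be an orbit of $w$. However, $L$ is not fixed by $w$, because $\dim\cP(D)=n$. The vectors of $L$ whose $w$-orbits stay in $L$ thus form a subspace of dimension at most $n-1=\dim H$. Such a subspace meets a general fiber of $u$ in a finite set, and there are finitely many choices of $w$. This is a contradiction.

The number $N$ of fixed points of $\iota$ on $C'$ is even, so $N\ge4$. If $C'/\iota$ has genus $q$, then by Riemann-Hurwitz, the anti-invariant part of $H^1(C',\cO_{C'})$ has dimension $q-1+N/2\ge1$.
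\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}(d)]
Let $\iota$ act on $\widetilde Z_d$ by $(z,v)\mapsto(\iota z,v)$. It then acts on $W$ over $\bP^d$. By Koll\'ar's theorem \cite[Theorem 2.1]{kollar}, the sheaves $R^if_*\omega_W$ are torsion-free and vanish for $i>1$, and their twists by $\cO(1)$ have no higher cohomology. Thus,
\[
H^i(W,\omega_W(1))=H^0(\bP^d,R^if_*\omega_W\otimes\cO(1)).
\]
By Lemma \ref{lem:curve}, $\iota$ acts trivially on $H^1(C,\omega_C)$, and hence on the torsion-free sheaf $R^1f_*\omega_W$. The anti-invariant part of $H^i(W,\omega_W(1))$ therefore vanishes for $i>0$. By Serre duality, that of $H^i(W,\cO_W(-1))$ vanishes for $i\neq d+1$.

On the other hand, $\iota$ acts by $-1$ on $H^i(Z_d,\cO)_{-1}$. Lemma \ref{lem:sections} now gives
\[
[t^{d+1}]g_D^-=\dim H^{d+1}(Z_d,\cO)_{-1}\ge0.
\]
When $d=0$, we have $Z_0=(C\times\bC^*)/\{\pm1\}$, and the space on the right is the anti-invariant part of $H^1(C,\cO_C)$. It is non-zero by Lemma \ref{lem:curve}.
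\end{proof}

\section{Face numbers}\label{sec:faces}

\subsection{The cube}

\begin{lemma}\label{lem:count}
The subdivision \eqref{eq:hyperplanes} has $[t^c]\phi_n$ interior faces of codimension $c$.
\end{lemma}

\begin{proof}
Put $b_k=a_1+\cdots+a_k$ and $b_0=0$. The open cube is given by $b_{k-1}<b_k<b_{k-1}+1$. An interior face is specified by saying, for each $k$, which integer $b_k$ equals, or between which consecutive integers it lies. Its codimension is the number of $k\ge1$ with $b_k\in\bZ$. If $b_{k-1}\in\bZ$, then there is one choice for $b_k$, and it is not integral. Otherwise, there are two non-integral choices and one integral choice.

Let $I_n$ and $J_n$ be the sums of $t^c$ over the interior faces with $b_n\in\bZ$ and $b_n\notin\bZ$, respectively. Then $(I_0,J_0)=(1,0)$, $I_n=tJ_{n-1}$, and $J_n=I_{n-1}+2J_{n-1}$. By induction, $I_n+(1+x)J_n=(1+x)^n$. Taking even parts gives $I_n+J_n=\phi_n$.
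\end{proof}

The degeneration of \cite{cl} is built in many steps. The same subdivision can be obtained from a single family.

\begin{lemma}\label{lem:family}
The subdivision \eqref{eq:hyperplanes} arises from a degeneration in $\LG(n,2n)$, and from a reduced degeneration in $\OG(n,2n+1)$.
\end{lemma}

\begin{proof}
In the coordinates $b_k$, the cells are alcoved polytopes, so they have unimodular triangulations \cite{lp}. In particular, every lattice point of the $m$-th dilate of a cell is a sum of $m$ of its vertices. Let $\lambda$ be the piecewise linear interpolation of $b\mapsto\binom b2$. The cells are the domains of linearity of the convex function $\sum_k\lambda(b_k)$. The subdivision is therefore induced by the heights
\[
\nu(B)=\sum_{k=1}^n\binom{|B\cap[k]|}{2}.
\]

Put $s_i=\eps^{n+1-i}$ for $i\in[n+1]$. For $B\subset[n]$, the product of the $s_i-s_j$ over $i<j$ in $B$ has valuation $\nu(B)$. By Cauchy's determinant formula, the principal minors of the symmetric matrix $\big(1/(1-s_is_j)\big)_{i,j\in[n]}$ have valuations $2\nu(B)$. This settles the Lagrangian case, as the vertices of its subdivision are vertices of the cube.

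For the orthogonal case, we use Schur's Pfaffian identity in the form
\[
\operatorname{Pf}\left(\frac{s_i-s_j}{1-s_is_j}\right)_{i,j\in B'}=\prod_{\substack{i,j\in B'\\ i<j}}\frac{s_i-s_j}{1-s_is_j},
\]
for $B'\subset[n+1]$ of even size; see \cite{stembridge}. The diagonal entries are taken to be zero. These Pfaffians are the spinor coordinates $p_B$, $B=B'\cap[n]$, of a point of $\OG(n,2n+1)$. The factors with $j=n+1$ equal $-1$, so $p_B$ has valuation $\nu(B)$. The degeneration is reduced by Lemma \ref{lem:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
Let $\cP(D)$ be an interior face of codimension $c$. By Proposition \ref{prop:faces}(a), $D=D_0\oplus D_1$, with $D_0$ peelable and $D_1$ matroidal. Both summands are realizable, by Lemma \ref{lem:dominant}(a), and $\cP(D_1)$ has codimension $c$. An empty summand has $g=1$. By Proposition \ref{prop:peelable} and Lemma \ref{lem:matroid}, we have
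\[
g_D^+=g_{D_0}^+\,g_{D_1}^+\succeq t^c.
\]
The sum of the $g_D^+$ over all interior faces is $\phi_n$, by Theorem \ref{thm:g}(a) and Example \ref{eg:cube}. This gives the upper bound. It is attained, by Lemmas \ref{lem:count} and \ref{lem:family}.
\end{proof}

\begin{remark}\label{rem:five}
The proof applies to any subdivision of the cube, regular or not, whose interior faces are realizable and have only matroidal even summands. Some such hypothesis is necessary. The subdivision of $[0,1]^3$ in Example \ref{eg:demicube} has five maximal cells and four interior walls, whereas $\phi_3=4+3t$. It arises in $\OG(3,7)$ upon multiplying the spinor coordinates $p_B$ of a general point by $\eps$, for $|B|$ odd. The central tetrahedron has $g=(x-1)t$, so $g^+=-t$. Compare the example of \cite[\S5.3]{cl}.
\end{remark}

\subsection{The demicube}

By a \emph{parallel extension} of a polytope in the cube, we mean the result of substituting $a_i+a_{i'}$ for a coordinate $a_i$, where $a_i,a_{i'}\ge0$. Put $\theta_n=(\psi_n-2^{n-1})/t$. Then $\theta_2=0$, $\theta_3=1$, and
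\begin{equation}\label{eq:theta}
\theta_{n+1}=2^{n-2}+2\theta_n+t\theta_{n-1}.
\end{equation}

\begin{lemma}\label{lem:familyD}
For $n\ge3$, there is a reduced degeneration in $\OG^+(n,2n)$ with at least $[t^c]\theta_n$ non-matroidal interior faces of codimension $c$, for every $c$.
\end{lemma}

\begin{proof}
We construct skew-symmetric matrices $A_n$ over $\bC((\eps))$. Write $\nu_n(B)$ for the valuations of their principal Pfaffians, and $\Sigma_n$ for the induced subdivision of $\cP_n$. Let $A_2$ and $A_3$ have all entries above the diagonal equal to 1. To form $A_{n+1}$, multiply the last row and column of $A_n$ by $\eps^N$, where $N\gg0$, duplicate them, and put 1 in position $(n,n+1)$.

Let $B\subset[n+1]$ have even size. Put $\eta(B)=1$ if $B$ contains exactly one of $n,n+1$, and $\eta(B)=0$ otherwise. Let $B^\flat$ be the even subset of $[n]$ which agrees with $B$ on $[n-1]$. Then,
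\[
\nu_{n+1}(B)=\nu_n(B^\flat)+N\eta(B).
\]
(If $n,n+1\in B$, subtract one of the duplicated rows and columns from the other.) For $N\gg0$, the subdivision $\Sigma_{n+1}$ is obtained by subdividing first by $\eta$, and then by $\nu_n(B^\flat)$.

Write $a=(a',a_n,a_{n+1})$, and let $\delta_Y$ be the $\ell^1$-distance from $a'$ to $f_Y$. Let $\Delta$ be the tetrahedron on the odd vertices of $[0,1]^3$. We claim that the maximal cells for $\eta$ are the following subsets of the cube:
\begin{align*}
Q_\pm&=\{a:(a',\pm(a_n-a_{n+1}))\in\cP_n\},\\
Q_Y&=\{a:(\delta_Y,a_n,a_{n+1})\in\Delta\},\qquad Y\subset[n-1]\text{ of odd size}.
\end{align*}
These are obtained from $\cP_n$ and $\Delta$ by twists and parallel extensions. Their vertices are exactly the vertices of $\cP_{n+1}$ at which $\eta$ agrees with the affine function $\pm(a_n-a_{n+1})$ or $1-\delta_Y$, respectively. At the other vertices, $\eta$ is larger.

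To see that they cover $\cP_{n+1}$, recall that a demicube consists of the points of the cube at $\ell^1$-distance at least 1 from every odd vertex. Let $a\in\cP_{n+1}$. The inequalities of $\cP_n$ hold at $(a',|a_n-a_{n+1}|)$, unless $\delta_Y+|a_n-a_{n+1}|<1$ for some odd $Y$. In that case, $a\in Q_Y$. This proves the claim.

On $Q_Y$, the height $\nu_n(B^\flat)$ depends only on $a'$, which ranges over a simplex. Hence the $2^{n-2}$ cells $Q_Y$ are not subdivided further. On $Q_\pm$, the subdivision is the preimage of $\Sigma_n$. Each non-matroidal interior face of $\Sigma_n$ thus gives two such faces of $\Sigma_{n+1}$, of the same codimension. Finally, the restriction of $\nu_n$ to subsets of $[n-1]$ differs from $\nu_{n-1}$ by a linear function. For $n\ge4$, the wall $Q_+\cap Q_-$ is therefore subdivided as the product of $\Sigma_{n-1}$ and a segment. The lower bound now follows by induction from \eqref{eq:theta}.

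By induction, every maximal cell $Q$ is obtained from $\Delta$ by twists and parallel extensions. Consider the following property: a lattice point of $mQ$ is a sum of $m$ vertices of $Q$ whenever its coordinate sum has the same parity as such a sum. It holds for $\Delta$, whose edges generate the even sublattice of $\bZ^3$, and is preserved by both operations. The degeneration is thus reduced, by Lemma \ref{lem:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\cP(D)$ be an interior face of codimension $c$. If $D$ is matroidal, then $g_D^-=0$. Otherwise, by Proposition \ref{prop:faces}(b), $D=D_0\oplus D_1$, where $D_0$ is connected and not matroidal, and $D_1$ is matroidal, with $\cP(D_1)$ of codimension $c$. After twisting, $D_0$ is realized by a skew-symmetric matrix. By Theorem \ref{thm:g}(d) and Lemma \ref{lem:matroid},
\[
g_D^-=g_{D_0}^-\,g_{D_1}^+\succeq t^{c+1}.
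\]
The sum of the $g_D^-$ over all interior faces is $t\theta_n$, by Example \ref{eg:demicube}. The number of non-matroidal interior faces of codimension $c$ is therefore at most $[t^c]\theta_n=[t^{c+1}]\psi_n$, which is the stated bound. It is attained, by Lemma \ref{lem:familyD}.
\end{proof}

\end{document}
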